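\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\title{Flow category moves and simple homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

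\begin{document}

\begin{abstract}
Lobb, Orson and Sch\"utz proved that framed flow categories with the same stable homotopy type are move equivalent, provided that their homological width is at most three. We give a short proof which uses no classification of homotopy types. It works in every width, and so also proves their conjecture. Apart from perturbation and stabilization, the only move required is the simplest case of handle cancellation.
\end{abstract}

\maketitle

\section{Introduction}

A framed flow category consists of finitely many graded objects and a system of framed manifolds with corners, modelled on the critical points and the spaces of flowlines of a Morse function. Cohen, Jones and Segal \cite{CJS} showed how to assemble such a category $\cC$ into a finite spectrum $\X(\cC)$. Lipshitz and Sarkar \cite{LS} used their construction to refine Khovanov cohomology to a stable homotopy type.

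Four moves are known to preserve $\X(\cC)$: perturbation and stabilization \cite{LS}, handle cancellation \cite{JLS}, and the extended Whitney trick \cite{LOS18}. Two categories are \emph{move equivalent} if a finite sequence of these moves and their inverses leads from one to the other. Lobb, Orson and Sch\"utz formulated the following converse.

\begin{conjecture}[{\cite[Conjecture 1.1]{LOS22}}]\label{conj}
The homotopy type of $\X(\cC)$ determines $\cC$ up to move equivalence.
\end{conjecture}

Their main result \cite[Theorem 1.2]{LOS22} is the case of \emph{homological width three}, in which the reduced integral homology and cohomology lie in four consecutive degrees. We give a short proof of that result which makes no use of the restriction on degrees. It also needs fewer moves. By an \emph{elementary collapse} we mean the deletion of two objects $x$ and $y$, of degrees $|x|=|y|+1$, such that the moduli space $\M(x,y)$ is a single point and no third object has a morphism to $x$ or $y$. This is a special case of handle cancellation.

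\begin{theorem}\label{thm:main}
Let $\cC_1$ and $\cC_2$ be framed flow categories with $\X(\cC_1)\simeq\X(\cC_2)$. Then $\cC_1$ and $\cC_2$ are related by a finite sequence of perturbations, stabilizations, elementary collapses and their inverses. In particular they are move equivalent.
\end{theorem}

The proof in \cite{LOS22} reduces each category to a normal form, through a long induction on words and partitions, and then compares normal forms using the classification of Baues and Hennes \cite{BH}. We work instead with the given homotopy equivalence, and use no result of \cite{LOS22}. Their method yields a practical algorithm, which ours does not.

\subsection{A rough idea of the proof}

There is one geometric step. We show that any stable homotopy class of $\X(\cC)$ is the attaching class of a new object that can be added to $\cC$. After this, objects can be handled like cells of a CW complex. We attach objects to $\cC_1\sqcup\cC_2$ until we have a category $\cD$ which plays the part of a mapping cylinder: both inclusions $\X(\cC_i)\to\X(\cD)$ are equivalences. The Euclidean algorithm then lets us remove the objects of $\cD\setminus\cC_i$ two at a time, so each $\cC_i$ is move equivalent to $\cD$.

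\subsection{Earlier work}

The second half of this argument is Whitehead's proof that a homotopy equivalence of simply connected finite complexes is simple \cite{Whitehead}; Lemmas \ref{lem:twins} and \ref{lem:transport} are adapted from standard lemmas of that theory \cite[Chapter II]{Cohen}. For flow categories, the idea of obtaining a handle slide from a pair that cancels in two ways is in \cite[\S3]{LOS18}, and reduction of the chain complex by moves is in \cite[\S6]{LOS18}.

The geometric step is a Pontryagin--Thom argument, in the spirit of the transversality theorem for CW complexes of Buoncristiano, Rourke and Sanderson \cite[Chapter VII]{BRS}. Its closest relative is the theorem of Abouzaid and Blumberg that framed flow categories and flow bimodules model spectra \cite[Proposition 1.10]{AB}; see also \cite{PS,HO}. In their language, our new object is a flow module. They use a different definition of framing, and their equivalences are bimodules rather than sequences of moves. We prove the statement we need directly.

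\subsection{Plan of the paper}

Section \ref{sec:flow} recalls the definitions. Section \ref{sec:attach} shows how to attach an object, and Section \ref{sec:collapse} shows how to remove objects. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Flow categories and their cell complexes}\label{sec:flow}

Our definitions are those of \cite[\S3]{LS}, as in \cite{LOS22}. We write $\R_+=[0,\infty)$, and $Y^+$ for the one-point compactification of $Y$, based at infinity.

\subsection{Framed flow categories}

Only finitely many categories occur in any one argument, so after a common shift we may suppose that all degrees lie in $\{1,\dots,B\}$. Given positive integers $d_0,\dots,d_{B-1}$, put $V_i=\R^{d_i}$ and
\[
E_{j,k}=V_j\times\R_+\times V_{j+1}\times\dots\times\R_+\times V_{k-1}\qquad(j<k).
\]
Let $t_i$ be the coordinate on the factor $\R_+$ which precedes $V_i$. The face $\{t_i=0\}$ of $E_{j,k}$ is then $E_{j,i}\times E_{i,k}$.

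\begin{definition}
An \emph{embedded framed flow category} is a finite set of objects $x$ with degrees $|x|$, together with a compact, normally framed submanifold with corners $\M(x,y)\subset E_{|y|,|x|}$ of dimension $|x|-|y|-1$ whenever $|x|>|y|$, subject to the following conditions.
\begin{enumerate}
\item[(F1)] $\M(x,y)$ is neat: its boundary is its intersection with $\partial E_{|y|,|x|}$, and $\partial/\partial t_i$ is tangent to it wherever $t_i=0$.
\item[(F2)] $\M(x,y)\cap\{t_i=0\}=\coprod_{|z|=i}\M(z,y)\times\M(x,z)$ as framed manifolds.
\item[(F3)] Moduli spaces lying in the same $E_{j,k}$ are disjoint.
\end{enumerate}
We put $\M(x,y)=\emptyset$ if $|x|\le|y|$. The category is \emph{collared} if, for some $\delta>0$, its moduli spaces and their framings are independent of $t_i$ on each region $\{t_i\le\delta\}$.
\end{definition}

Composition is given by the inclusions in (F2). In a general framed flow category the moduli spaces are only immersed, and (F3) is dropped. A \emph{stabilization} increases some of the $d_i$ and adds standard vectors to the framings. A \emph{perturbation} is a smooth one-parameter family of immersions and framings of a fixed category. These two moves make any framed flow category embedded \cite[\S3]{LS}. We do not ask that framings be orthonormal; the Gram--Schmidt process preserves (F2), so this makes no difference.

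\begin{lemma}\label{lem:collar}
An embedded framed flow category can be perturbed to a collared one.
\end{lemma}

\begin{proof}
Choose a smooth proper function $\rho\colon\R_+\to\R_+$ with $\rho=0$ on $[0,1]$ and $\rho'>0$ on $(1,\infty)$. For $s\in[0,1]$, let $r_s\colon E_{j,k}\to E_{j,k}$ replace each $t_i$ by $(1-s)t_i+s\rho(t_i)$. The image of $dr_s$ can miss a direction $\partial/\partial t_i$ only at a point mapping to $\{t_i=0\}$, and there this direction is tangent to the moduli spaces. Hence $r_s$ is transverse to each $\M=\M(x,y)$. Put $\M_s=r_s^{-1}(\M)$, framed by means of the isomorphism of normal bundles induced by $dr_s$. As $r_s$ acts on each coordinate separately, the $\M_s$ satisfy (F1)--(F3), and for $s=1$ they are collared.

It remains to identify the $\M_s$ with one another compatibly with composition. Flow along the normal velocity field of the family $\M_s$. By (F1) this field is tangent to the faces, and on a product in (F2) it is the product of the normal velocity fields of the factors. Its flow therefore gives the required diffeomorphisms $\M_0\to\M_s$.
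\end{proof}

From now on, \emph{category} means collared embedded framed flow category. We stabilize freely, without changing names.

\subsection{The Cohen--Jones--Segal construction}\label{sec:CJS}

Let $P_0$ be a point, and for $k\ge1$ let $P_k=\R_+\times E_{0,k}$, with first coordinate $t_0$. The face $\{t_j=0\}$ of $P_k$ is $P_j\times E_{j,k}$. For small $\eps>0$ put
\[
W_k=(-\eps,\eps)^{d_k+\dots+d_{B-1}}.
\]
The framing $(e_l)$ of a moduli space in $E_{j,k}$ gives it a tubular neighbourhood, or \emph{tube}, consisting of the points $q+\sum_lw_le_l(q)$ with $|w_l|<\eps$. We call $w$ the \emph{fibre coordinate}. We always take $\eps$ so small that the closed tubes are embedded and disjoint, and are independent of $t_i$, together with their fibre coordinates, near $\{t_i=0\}$.

The CW complex $|\cC|$ has a basepoint, and a cell $(P_k\times W_k)^+$ for each object $x$ of degree $k$. A point
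\[
(p,e,w')\in P_j\times E_{j,k}\times W_k
\]
of its boundary is glued as follows. If $e$ lies in the tube of some $\M(x,y)$ and has fibre coordinate $w$, the point is identified with $(p,w,w')\in P_j\times W_j$ in the cell of $y$. Otherwise it is identified with the basepoint. This is \cite[Definition 3.23]{LS}, with compactifications in place of large cubes. Set
\[
\X(\cC)=\Sigma^{-(d_0+\dots+d_{B-1})}\Sigma^\infty|\cC|,
\]
so that $x$ contributes a cell of dimension $|x|$. By construction, its cellular boundary is given, up to sign conventions, by the signed counts of the $0$-manifolds $\M(x,y)$.

The homotopy type of $\X(\cC)$ is unchanged by perturbation, stabilization and auxiliary choices \cite[Lemmas 3.25 and 3.26]{LS}. We record the comparison maps that we use. If $\eps'<\eps$, the quotient maps $\lambda\colon W_k^+\to(W_k')^+$ onto the smaller cubes induce a map between the two versions of $|\cC|$, also written $\lambda$. Adding a coordinate to $V_i$ smashes the cell of $x$ with $\R^+$ if $|x|>i$, and with $(-\eps,\eps)^+$ otherwise, so the quotient $\R^+\to(-\eps,\eps)^+$ induces a map from $\Sigma|\cC|$ to the new complex. Both maps have degree $\pm1$ on each cell, and so are equivalences. Enlarging the range of degrees merely suspends $|\cC|$. All of these identifications are made cell by cell, and thus respect subcomplexes.

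\subsection{Subcategories and collapses}

We name full subcategories by their sets of objects. A full subcategory $\cK\subset\cN$ is \emph{closed} if $x\in\cK$ and $\M(x,y)\ne\emptyset$ imply $y\in\cK$. It is then a category in its own right, and $\X(\cK)$ is a subcomplex of $\X(\cN)$. Unions and intersections of closed subcategories are closed.

If $a\notin\cK$ and both $\cK$ and $\cK\cup a$ are closed, then $\X(\cK\cup a)$ is the mapping cone of the \emph{attaching class} of $a$ in $\pi_{|a|-1}\X(\cK)$. (We fix orientations of all cells.) If $y\in\cK$ and $\cK\setminus y$ is closed, the quotient $\X(\cK)/\X(\cK\setminus y)$ is a sphere, and we obtain a homomorphism
\[
\deg_y\colon\pi_{|y|}\X(\cK)\to\Z.
\]

Suppose that $\cK$ is closed in $\cN=\cK\cup\{x,y\}$ and that $\M(x,y)$ is a single point, so that $\cK$ is an elementary collapse of $\cN$. Handle cancellation of $x$ and $y$ modifies each remaining space $\M(a,b)$ by gluing on $\M(x,b)\times\M(a,y)$. Here $\M(a,y)$ and $\M(a,x)$ are empty, and the result is $\cK$ with its given embedding and framing; see \cite[\S3.1]{LOS18}. So an elementary collapse is indeed a handle cancellation.

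Write $\cN\searrow\cK$ if $\cK$ is obtained from $\cN$ by a finite, possibly empty, sequence of elementary collapses. In this case $\X(\cK)\to\X(\cN)$ is an equivalence, since the relative cellular chain complex is acyclic. For closed subcategories $\cA$ and $\cL$ of a common category, we have
\begin{equation}\label{eq:excise}
\cA\searrow\cA\cap\cL\quad\Longrightarrow\quad\cA\cup\cL\searrow\cL,
\end{equation}
because the same pairs can be deleted in the same order.

\section{Attaching an object}\label{sec:attach}

\begin{proposition}\label{prop:attach}
Let $\cK$ be a closed subcategory of $\cN$, and let $\alpha\in\pi_{m-1}\X(\cK)$. After stabilizing, we can add to $\cN$ an object $a$ of degree $m$, such that $\cN$ and $\cK\cup a$ are closed in $\cN\cup a$, and $a$ has attaching class $\alpha$. Moreover, we can arrange that $\M(a,y)$ is a single point for every $y$ such that $\deg_y\alpha$ is defined and equals $\pm1$.
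\end{proposition}

We refer to this as \emph{attaching $a$ to $\cK$ along $\alpha$}. For the proof we need two standard theorems \cite[Corollary 4.24 and Proposition 4.28]{Hatcher}.
\begin{itemize}
\item \emph{Freudenthal.} If $Y$ is an $(r-1)$-connected CW complex, suspension $\pi_i(Y)\to\pi_{i+1}(\Sigma Y)$ is bijective for $i\le2r-2$.
\item \emph{Excision.} If $(Y,A)$ is a $p$-connected CW pair and $A$ is $q$-connected, then $\pi_i(Y,A)\to\pi_i(Y/A)$ is bijective for $i\le p+q$.
\end{itemize}
The compactified Euclidean regions below form polyhedral pairs, so we may extend homotopies freely.

We also need the Pontryagin--Thom construction relative to the boundary. Let $E=E_{j,m}$, and let $Z=\bigvee_yW_y^+$ be a finite wedge of copies of $((-\eps,\eps)^r)^+$. By a \emph{family} in $E$, or in a face of $E$, we mean a collection of disjoint, compact, neat, collared, framed submanifolds $M_y$ of codimension $r$. Its \emph{Pontryagin--Thom map} to $Z$ is the fibre coordinate in $W_y$ on the tube of $M_y$, and is the basepoint elsewhere.

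\begin{lemma}\label{lem:PT}
Let $h\colon E^+\to Z$ be a based map which restricts on each face of $E$ to the Pontryagin--Thom map of a family. Then these families extend to a family $(M_y)$ in $E$ with the following property. For all small $\eps'$, the map $\lambda h$ is homotopic rel $\partial E^+$ to the Pontryagin--Thom map of $(M_y)$ formed with $\eps'$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $h|_{\partial E}$ is independent of $t_i$ where $t_i\le\delta$, and let $U=\bigcup_i\{t_i\le\delta\}$. Extend $h|_{\partial E}$ to $U$ by making it independent of $t_i$ on $\{t_i\le\delta\}$; these prescriptions agree on overlaps. Since $\partial E^+$ is a deformation retract of $U^+$, a homotopy rel $\partial E^+$ makes $h$ equal to this extension on $U$. By smooth approximation and transversality away from $\partial E$, we may further assume that $h$ is smooth near $M_y=h^{-1}(0_y)$, with the centre $0_y\in W_y$ as a regular value. Framed by $dh$, the $M_y$ form a family with the given boundary.

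Let $c$ be the fibre coordinate on a closed tube $T_y$ about $M_y$. The maps $c$ and $h$ agree on $T_y\cap\partial E$, and agree to first order along $M_y$. If $T_y$ is thin enough, $h_s=(1-s)h+sc$ therefore vanishes only on $M_y$ for all $s\in[0,1]$. By compactness, for small $\eps'$ the $\eps'$-cubes are missed by every $h_s$ on the frontier of $T_y$, and by $h$ outside the tubes. So $\lambda h_s$, extended by the basepoint, is the required homotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:attach}]
By cellular approximation, $\alpha$ comes from the objects of $\cK$ of degree less than $m$. So assume that $\cK$ has no others. It suffices to construct $\cK\cup a$. Indeed, we then let all other moduli spaces involving $a$ be empty, and secure (F3) by translating all the $\M(a,y)$ by one large vector in $V_{m-1}$. This preserves (F2) and the attaching class. We may also take $B=m$, as a larger $B$ only suspends the construction.

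Stabilize so that $d_{m-1}>m$, and put $d=d_0+\dots+d_{m-1}$. Let $X=|\cK|$, and let $X_j$ be the subcomplex given by the objects of degree at most $j$. Each $X_j$ is $d$-connected, and $X_0$ is a point. Write
\[
Z_j=\bigvee_{|y|=j}W_j^+,\qquad\chi_j\colon P_j^+\wedge Z_j\to X_j
\]
for the characteristic map of the cells of degree $j$. The boundary of the prospective cell of $a$ is the sphere
\[
S=(\partial P_m)^+=F_0\cup\dots\cup F_{m-1},\qquad F_j=P_j^+\wedge E_{j,m}^+.
\]
Its dimension is $d+m-1\le2d$, so by Freudenthal's theorem $\alpha$ is represented by a map $f\colon S\to X$.

We improve $f$ on one face at a time. By descending induction on $j$, we homotope $f$, shrinking $\eps$ as necessary, to achieve the following.
\begin{quote}
$(*_j)$ For each $i>j$ there is a family $(\M(a,y))_{|y|=i}$ in $E_{i,m}$ satisfying (F2), with Pontryagin--Thom map $h_i\colon E_{i,m}^+\to Z_i$, such that $f=\chi_i\circ(1\wedge h_i)$ on $F_i$. Furthermore, $f(F_0\cup\dots\cup F_j)\subset X_j$.
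\end{quote}
Condition $(*_{m-1})$ holds already. Condition $(*_0)$ says that $\cK\cup a$ is a category and that $f$ is the attaching map of $a$.

Assume $(*_j)$ with $j\ge1$. Put $E=E_{j,m}$, and let
\[
L=F_0\cup\dots\cup F_{j-1}=(\partial P_j\times\R_+\times E)^+,\qquad G=F_{j+1}\cup\dots\cup F_{m-1},
\]
where the factor $\R_+$ has coordinate $t_j$, and $G$ is the basepoint if $j=m-1$. All homotopies will be fixed on $G$. On $G$ we know $f$ explicitly, and the gluing rule of Section \ref{sec:CJS} gives
\begin{equation}\label{eq:known}
f(L\cap G)\subset X_{j-1},\qquad f=\chi_j\circ(1\wedge h_\partial)\ \text{ on }\ F_j\cap G=P_j^+\wedge\partial E^+.
\end{equation}
Here $h_\partial\colon\partial E^+\to Z_j$ is given on the face $\{t_i=0\}$ by the Pontryagin--Thom map of the family
\begin{equation}\label{eq:boundary}
\coprod_{|z|=i}\M(z,y)\times\M(a,z),\qquad|y|=j.
\end{equation}
These maps agree on intersections of faces by (F2).

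\smallskip
\emph{Step 1: push $L$ into $X_{j-1}$.} Both $L$ and $L\cap G=(\partial P_j\times\R_+\times\partial E)^+$ are smash products with $(\R_+)^+=[0,\infty]$, and so are contractible. Hence $L$ deformation retracts onto $L\cap G$. By \eqref{eq:known}, composing with $f$ gives a homotopy in $X_j$, fixed on $L\cap G$, which carries $f(L)$ into $X_{j-1}$. Extend it over $F_j$ within $X_j$. We may thus assume that $f(L)\subset X_{j-1}$.

\smallskip
\emph{Step 2: desuspend $f$ on $F_j$.} The pair $(P_j^+,\partial P_j^+)$ is a disc and its boundary; let $n$ be its dimension. Let $\Omega$ be the space of based maps from this pair to $(X_j,X_{j-1})$, and let $\sigma\colon Z_j\to\Omega$ be adjoint to $\chi_j$. As $F_j\cap L=\partial P_j^+\wedge E^+$, Step 1 shows that $f|_{F_j}$ is adjoint to a map $g\colon E^+\to\Omega$. By \eqref{eq:known}, $g=\sigma h_\partial$ on $\partial E^+$.

The space $Z_j$ is a wedge of spheres of dimension $r=d_j+\dots+d_{m-1}$, and $m<r\le d$. The composite
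\[
\pi_i(Z_j)\xrightarrow{\ \sigma_*\ }\pi_i(\Omega)=\pi_{i+n}(X_j,X_{j-1})\longrightarrow\pi_{i+n}(X_j/X_{j-1})=\pi_{i+n}(\Sigma^nZ_j)
\]
is $n$-fold suspension up to sign, and so is bijective for $i\le2r-2$. The second arrow is bijective in this range by excision, since $(X_j,X_{j-1})$ is $(n+r-1)$-connected and $X_{j-1}$ is $d$-connected. So $\sigma_*$ is bijective for $i\le2r-2$. Now $E^+$ is obtained from $\partial E^+$ by adding a single cell, of dimension $r+m-j-1\le2r-2$. It follows that $h_\partial$ extends to a map $h\colon E^+\to Z_j$ with $\sigma h\simeq g$ rel $\partial E^+$.

\smallskip
\emph{Step 3: take preimages.} Apply Lemma \ref{lem:PT} to $h$. It gives a family $(\M(a,y))_{|y|=j}$ with faces \eqref{eq:boundary}, so (F2) holds. Replace $\eps$ by a small $\eps'$ and compose all maps and homotopies with $\lambda$. This preserves everything arranged so far, and now $h$ is homotopic rel $\partial E^+$ to the Pontryagin--Thom map $h_j$ of the new family.

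Thus $g\simeq\sigma h_j$ rel $\partial E^+$. The adjoint is a homotopy from $f|_{F_j}$ to $\chi_j\circ(1\wedge h_j)$ which is fixed on $F_j\cap G$ and keeps $F_j\cap L$ inside $X_{j-1}$. Extend it by the constant homotopy on $G$, and then over $L$ within $X_{j-1}$. This establishes $(*_{j-1})$ and completes the induction.

\smallskip
For the last assertion, consider the first stage $j=m-1$. Here $E^+$ is an $r$-sphere, and the homotopy class of $h$ is determined by its degrees on the summands of $Z_j$. In Step 3 we may therefore choose each $\M(a,y)$ to consist of points of a single sign. Their signed count is $\pm\deg_y\alpha$ whenever this is defined.
\end{proof}

\section{A calculus of collapses}\label{sec:collapse}

In this section, write $\cC\approx\cD$ if the two categories are related by stabilizations, elementary collapses and their inverses. We first show that an object can be exchanged for any other with the same attaching class.

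\begin{lemma}\label{lem:twins}
Let $\cA$, $\cA\cup z$ and $\cA\cup z'$ be closed subcategories of a common category, where $z,z'\notin\cA$ are distinct objects of degree $m$ with the same attaching class in $\pi_{m-1}\X(\cA)$. Then we can attach an object $w$ to $\cA\cup\{z,z'\}$ so that $\cA\cup\{z,z',w\}$ collapses both to $\cA\cup z$ and to $\cA\cup z'$.
\end{lemma}

\begin{proof}
In the exact sequence
\[
\pi_m\X(\cA\cup\{z,z'\})\xrightarrow{\ (\deg_z,\,\deg_{z'})\ }\Z^2\longrightarrow\pi_{m-1}\X(\cA),
\]
the second map sends the two generators to the two attaching classes. So $(1,-1)$ lifts to a class on the left. Attach $w$ along this class, using Proposition \ref{prop:attach}. Then $\M(w,z)$ and $\M(w,z')$ are single points, and either of the pairs $\{w,z'\}$ and $\{w,z\}$ can be deleted.
\end{proof}

Next, a modification of a closed subcategory can be carried through the rest of the category.

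\begin{lemma}\label{lem:transport}
Let $\cA$ and $\cL$ be closed subcategories of a common category, and put $\cK=\cA\cap\cL$. Suppose that $\cA\searrow\cK$ and $\cA\searrow\cK'$. Then we can enlarge $\cA\cup\cL$ to a category $\cN$ with $\cN\searrow\cL$ and $\cN\searrow\cL'$, where $\cL'$ contains $\cK'$, and $\cL'\setminus\cK'$ has as many objects in each degree as $\cL\setminus\cK$.
\end{lemma}

\begin{proof}
We use induction on the size of $\cL\setminus\cK$. If it is empty, take $\cN=\cA$ and $\cL'=\cK'$. Otherwise let $z$ be an object of least degree in $\cL\setminus\cK$, so that $\cK\cup z$ is closed. As $\X(\cK')\to\X(\cA)$ is an equivalence, we can attach an object $z'$ to $\cK'$ whose attaching class in $\X(\cA)$ equals that of $z$. Lemma \ref{lem:twins} and \eqref{eq:excise} give a category $\cA_1=\cA\cup\{z,z',w\}$ with
\[
\cA_1\searrow\cA\cup z\searrow\cK\cup z\qquad\text{and}\qquad\cA_1\searrow\cA\cup z'\searrow\cK'\cup z'.
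\]
Since $\cA_1\cap\cL=\cK\cup z$, the inductive hypothesis applies to $\cA_1$, $\cL$ and $\cK'\cup z'$.
\end{proof}

\begin{proposition}\label{prop:whitehead}
If $\cC$ is a closed subcategory of $\cD$ and $\X(\cC)\to\X(\cD)$ is an equivalence, then $\cC\approx\cD$.
\end{proposition}

\begin{proof}
We use induction on the size of $\cD\setminus\cC$, which we may assume is not empty. We shall apply Lemma \ref{lem:transport} several times, with $\cL=\cD$ and $\cC\subset\cK\cap\cK'$. Each time, the resulting category $\cD'=\cL'$ satisfies $\cD'\approx\cD$. It also satisfies the hypothesis of the proposition, because the inclusions $\X(\cD)\to\X(\cN)\leftarrow\X(\cD')$ are equivalences which agree on $\X(\cC)$. So we may replace $\cD$ by $\cD'$.

Let $y$ be an object of least degree $k$ in $\cD\setminus\cC$, and let $\cB$ consist of $\cC$ and all objects of degree $k$. Both $\cB$ and $\cB\setminus y$ are closed. Let $x_1,\dots,x_l$ be the objects of degree $k+1$ in $\cD\setminus\cC$. They have attaching classes $\alpha_i\in\pi_k\X(\cB)$, and $n_i=\deg_y\alpha_i$ is, up to sign, the coefficient of $y$ in the cellular boundary of $x_i$. The cellular chain complex of $\X(\cD)/\X(\cC)$ is acyclic and vanishes below degree $k$, so $y$ is a boundary in it. Hence the integers $n_i$ generate $\Z$.

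We claim that any $x_i$ can be replaced by an object $x_i'$, attached to $\cB$ by Proposition \ref{prop:attach} along any class of the form
\[
\alpha_i+\sum_{j\ne i}q_j\alpha_j,\qquad q_j\in\Z,
\]
without changing $\cB$, the other $x_j$, or the number of objects in any degree. Indeed, put $\cB_i=\cB\cup\{x_j\mid j\ne i\}$. The classes $\alpha_j$ with $j\ne i$ vanish in $\X(\cB_i)$, so $x_i$ and $x_i'$ have the same attaching class there. Lemma \ref{lem:twins} gives a category $\cA$ which collapses both to $\cK=\cB_i\cup x_i=\cA\cap\cD$ and to $\cK'=\cB_i\cup x_i'$. Lemma \ref{lem:transport} now proves the claim.

These replacements let us run the Euclidean algorithm on $(n_1,\dots,n_l)$, so we may assume that some $n_i$ is $\pm1$. After one more replacement, with all $q_j=0$, the last assertion of Proposition \ref{prop:attach} makes $\M(x_i,y)$ a single point. Then $\cB\cup x_i\searrow\cB\setminus y$. Apply Lemma \ref{lem:transport} with $\cA=\cK=\cB\cup x_i$ and $\cK'=\cB\setminus y$. The resulting category has two fewer objects than $\cD$, and the inductive hypothesis applies to it.
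\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to build the mapping cylinder.

\begin{lemma}\label{lem:cylinder}
Let $g\colon\X(\cC)\to Y$ be a map to a finite spectrum. Then $\cC$ is, after stabilization, a closed subcategory of a category $\cD$ such that $g$ extends up to homotopy to an equivalence $\X(\cD)\to Y$.
\end{lemma}

\begin{proof}
The homotopy fibre of $g$ is equivalent to a finite CW spectrum $F$. We use induction on its number of cells. If there are none, $g$ is an equivalence. Otherwise let $S^k\subset F$ be a cell of least dimension, and attach an object $a$ to $\cC$ along the composite $S^k\to F\to\X(\cC)$. The octahedral axiom for this composite gives an exact triangle
\[
F/S^k\longrightarrow\X(\cC\cup a)\xrightarrow{\ g'\ }Y
\]
in which $g'$ extends $g$. Since $F/S^k$ has fewer cells than $F$, the inductive hypothesis applies to $g'$.
\end{proof}

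\begin{proof}[Proof of Theorem \ref{thm:main}]
After stabilizing and perturbing, we may assume by Lemma \ref{lem:collar} that $\cC_1$ and $\cC_2$ are embedded and collared, with the same $d_i$. Translate $\cC_2$ by a large vector in each $V_i$. This is a perturbation, and it makes the disjoint union $\cC_1\sqcup\cC_2$ satisfy (F3).

Let $\phi\colon\X(\cC_1)\to\X(\cC_2)$ be an equivalence. Apply Lemma \ref{lem:cylinder} to
\[
(\phi,\id)\colon\X(\cC_1\sqcup\cC_2)=\X(\cC_1)\vee\X(\cC_2)\longrightarrow\X(\cC_2).
\]
We obtain a category $\cD$ containing $\cC_1$ and $\cC_2$ as closed subcategories, and an equivalence $\X(\cD)\to\X(\cC_2)$ restricting to $\phi$ and to the identity. Both inclusions $\X(\cC_i)\to\X(\cD)$ are therefore equivalences. By Proposition \ref{prop:whitehead}, $\cC_1\approx\cD\approx\cC_2$.
\end{proof}

\begin{corollary}
The assignment $\cC\mapsto\X(\cC)$ induces a bijection from move equivalence classes of framed flow categories to homotopy types of finite spectra. Every handle cancellation and every extended Whitney trick can be achieved by perturbations, stabilizations, elementary collapses and their inverses.
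\end{corollary}

\begin{proof}
Handle cancellation and the extended Whitney trick preserve the homotopy type of $\X(\cC)$, by \cite[Theorem 2.17]{JLS} and \cite[Theorem 4.1]{LOS18}. So the assignment is well defined, and Theorem \ref{thm:main} gives both its injectivity and the second statement. Surjectivity, which was obtained by Morse theory in \cite[\S5]{LOS22}, is Lemma \ref{lem:cylinder} for the empty category.
\end{proof}

\end{document}
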